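\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{result}{Result}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Rényi Entropy on the Ball Beyond Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An exact formula is derived for the Rényi entropy of a smooth Gaussian perturbation of the massless vacuum on the ball, for every spatial dimension $d\geq2$ and every Rényi parameter $\alpha>0$. I show that the perturbation series converges for $\alpha=2,3,\dots,\infty$. For other $\alpha$ it is asymptotic, and the growth of its coefficients is controlled by the smallest zero of an entire function. For the mutual information of distant balls and for the entropy of a thermal field, I prove that the series diverges at all of these other values, including $\alpha=1$. For the thermal field in odd dimensions, I replace the series by an explicit formula valid at every temperature.
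\end{abstract}

\tableofcontents

\section{Introduction}
Much of what is known about entanglement in field theories above one spatial dimension comes from expanding around the vacuum on a ball. The quantity expanded is the Rényi entropy
\begin{equation}
S_\alpha(\hat\rho)=\frac{1}{1-\alpha}\ln\Tr\hat\rho^{\alpha},
\end{equation}
which becomes the von Neumann entropy at $\alpha=1$. Take a massless scalar field in $d\geq2$ spatial dimensions and a family of Gaussian states $\hat\rho(t)$ on a ball of radius $r$, where $\hat\rho(0)$ is the vacuum and $t\geq0$ is an energy. The expansion reads
\begin{equation}\label{eq:series}
\Delta S_\alpha=S_\alpha(\hat\rho(t))-S_\alpha(\hat\rho(0))\sim\sum_{N\geq1}S_\alpha^{[N]}(rt)^N .
\end{equation}
One standard example is a field at temperature $t=T$. Another is the mutual information of two balls whose centres are a distance $R=1/t$ apart. This equals $-\Delta S_\alpha$ when $\hat\rho(0)$ is the product of the two vacuum states.

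Building on \cite{BB}, Buchanan \cite{Buchanan} showed how to compute any coefficient in Equation \ref{eq:series} when the perturbation of the correlators is analytic. His method gives closed forms for all $\alpha$ in odd $d$, and for integer $\alpha$ and $\alpha=\infty$ in even $d$. He expected the series to converge, but left this open. For mutual information, earlier coefficients are in \cite{Cardy,AF,ChenLong}. More recently, modular flow has been used to sum the two-point sector in a general conformal field theory \cite{ABPV} and to write a formal expansion to all orders \cite{Jia}, and free fermions have been solved exactly \cite{AM}. For a thermal scalar, the results I know of are low temperature terms \cite{BB,Buchanan,HN} and lattice calculations \cite{KP}.

The closest work on convergence is by Abate, Casini, Huerta and Martinek \cite{ACHM}. They studied the exactly solvable mutual information of a chiral current \cite{ACHP}, which is the $\ell=0$ partial wave of the two-ball problem in $d=3$. They found that its series converges only for integer $\alpha>1$. A single sector does not decide the matter, since divergences can cancel between sectors, as they do for the compact boson at the self-dual radius \cite{Jia}. In the thermal problem we will see the reverse: the $\ell=0$ series converges in $d=3$, while the full series diverges.

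In this work, I obtain the following for the full field theory.
\begin{enumerate}
\item The difference $\Delta S_\alpha$ has a continuum limit which does not depend on how the modes are truncated. It is given by one determinant formula for all $d$ and all $\alpha\in(0,\infty]$.
\item For every perturbation of the type considered in \cite{Buchanan}, the series converges if $\alpha\in\{2,3,\dots,\infty\}$. For other $\alpha$, I bound the truncation error at every order, and I find the exact factorial growth rate for almost every $\alpha$.
\item In both standard examples, the series has zero radius of convergence for \emph{every} $\alpha\notin\{2,3,\dots,\infty\}$. This holds for all $d\geq2$ for mutual information and all $d\geq3$ for the thermal field. The analyticity expected in \cite{Buchanan} therefore fails for von Neumann entropy.
\item The thermal determinants obey a Toda equation. In odd $d$, each is expressed at every temperature through a finite determinant of one-dimensional integrals.
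\end{enumerate}

The paper is organized as follows. Section \ref{sec:general} treats a general perturbation. Section \ref{sec:MI} applies this to distant balls and Section \ref{sec:thermal} to a thermal field. Section \ref{sec:conclusion} lists what remains open. Appendix \ref{app:mode} derives an entropy formula for one mode, and Appendix \ref{app:kernel} computes the matrix elements. Appendix \ref{app:estimates} contains the estimates, and Appendix \ref{app:zeros} analyses multiple zeros of the thermal determinant.

\section{Computing the Rényi Entropy to All Orders}\label{sec:general}
I set $r=1$. Everything in this section applies equally to finitely many copies of the ball, with the product of vacua as the reference state. I call a family of states \emph{analytic} if the changes in its $\phi\phi$, $\phi\pi$ and $\pi\pi$ correlators have the forms
\begin{equation}\label{eq:analytic}
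t^{d-1}X(t\mathbf x,t\mathbf x'),\qquad t^{d}V(t\mathbf x,t\mathbf x'),\qquad t^{d+1}P(t\mathbf x,t\mathbf x'),
\end{equation}
with $X,V,P$ analytic at the origin. These are the assumptions of \cite{Buchanan}.

For complex smooth functions $v=(v_1,v_2)$ with compact support in the open ball, let $\hat\Phi(v)=\hat\phi(v_1)+\hat\pi(v_2)$. Define the Hermitian forms
\begin{equation}
\sigma(v,v')=\langle\{\hat\Phi(v)^\dagger,\hat\Phi(v')\}\rangle,\qquad \Omega(v,v')=[\hat\Phi(v)^\dagger,\hat\Phi(v')].
\end{equation}
Every state satisfies $-\sigma\leq\Omega\leq\sigma$. Let $\mathcal H$ be the completion of the test functions in the vacuum form $\sigma_0$. I write $\Omega$ and $A$ for the operators on $\mathcal H$ which represent $\Omega$ and $\delta\sigma=\sigma-\sigma_0$. The letter $C$ denotes constants which may change from line to line.

\subsection{Computing the Entropy of Finitely Many Modes}
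For an even function $f$, define
\begin{equation}\label{eq:L}
\begin{split}
\cL_\alpha[f]&=\frac1{\alpha-1}\sideset{}{'}\sum_{1\leq k\leq\alpha/2}f\Big(\frac i2-\frac{ik}{\alpha}\Big)+\int_0^\infty w_\alpha(y)f(y)\dd y,\\
w_\alpha(y)&=\frac{\alpha}{1-\alpha}\,\frac{\sin\pi\alpha}{\cosh 2\pi\alpha y-\cos\pi\alpha}.
\end{split}
\end{equation}
The prime means that a term with $k=\alpha/2$ is halved. The limiting cases are
\begin{equation}
\cL_1[f]=\frac\pi2\int_0^\infty\frac{f(y)}{\cosh^2\pi y}\dd y,\qquad \cL_\infty[f]=\int_0^{1/2}f(ix)\dd x .
\end{equation}
In Appendix \ref{app:mode}, I show that a mode with symplectic eigenvalue $\nu\geq1$ has entropy
\begin{equation}\label{eq:onemode}
S_\alpha=\cL_\alpha\left[\ln\frac{\nu^2-\zeta^2}{1-\zeta^2}\right],\qquad\zeta=\tanh\pi y .
\end{equation}
For integer $\alpha$, including $\alpha=1$, this is a form of the familiar representation by twisted partition functions \cite{CH}.

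By a \emph{truncation} I mean a sequence of finite dimensional subspaces of $\mathcal H$ whose orthogonal projections $\Pi_n$ tend strongly to the identity. Each subspace must be closed under complex conjugation, and $\Omega$ must be nondegenerate on it. Restricting both states to such a subspace leaves finitely many modes. There $\det(\sigma-\zeta\Omega)=|\det\Omega|\prod_k(\nu_k^2-\zeta^2)$, so the entropy difference is exactly $\cL_\alpha[\ln D_n]$, with
\begin{equation}
D_n(y)=\det\left[1+(1-\zeta\Omega_n)^{-1}A_n\right],\qquad \Omega_n=\Pi_n\Omega\Pi_n,\quad A_n=\Pi_nA\Pi_n .
\end{equation}

\subsection{Taking the Continuum Limit}
\begin{result}\label{res:exact}
Let $\sigma$ describe a Gaussian state, and let the kernel of $\delta\sigma$ be smooth up to the boundary of the ball. For every truncation and every $\alpha\in(0,\infty]$, the entropy difference converges to
\begin{equation}\label{eq:exact}
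\Delta S_\alpha=\cL_\alpha[\ln D],\qquad D(y)=\det\left[1+(1-\zeta\Omega)^{-1}A\right].
\end{equation}
\end{result}
The perturbation need not be small. In the notation of \cite{Buchanan}, $D=\det[1-(z-J\sigma_0)^{-1}J\delta\sigma]$ at $z=-i\zeta$, and expanding $\ln D$ gives the traces computed there.

To prove this, note that the norm of $\mathcal H$ dominates the Sobolev norm $H^{-1/2}$, while $\delta\sigma$ is bounded in $H^{-m}$ for every $m$. The singular values $s_k(A)$ therefore decay faster than any power of $k$. The operator $1+A$ is invertible. Indeed, $-\sigma\leq\Omega\leq\sigma$ shows that its kernel lies in the kernel of $\Omega$, which is shown to be trivial in Section \ref{sec:elements}.

Now $A_n\to A$ in trace norm, and $(1-\zeta\Omega_n)^{-1}\to(1-\zeta\Omega)^{-1}$ strongly. Hence $D_n(y)\to D(y)$ for $|\operatorname{Im}y|<\frac12$. To exchange this limit with $\cL_\alpha$, use
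\begin{equation}
|\det(1+B)|\leq\prod_k(1+s_k(B))\leq\exp\Big(\frac1\epsilon\sum_ks_k(B)^\epsilon\Big),\qquad0<\epsilon\leq1 .
\end{equation}
Apply this to $D_n$ and to $1/D_n=\det[1-(1+A_n-\zeta\Omega_n)^{-1}A_n]$. Both resolvents have norm at most $C/(1-|\operatorname{Re}\zeta|)$. For real or imaginary $y$ in the strip, $D_n$ is positive, and we obtain
\begin{equation}\label{eq:crude}
|\ln D_n(y)|\leq C_\epsilon\, e^{2\pi\epsilon|\operatorname{Re}y|}
\end{equation}
uniformly in $n$. Dominated convergence with $\epsilon<\alpha$ gives Equation \ref{eq:exact}. The bound passes to $D$, and for an analytic family it is uniform in small $t$.

\subsection{A Generating Function for the Matrix Elements}\label{sec:elements}
Let $Y_\eta$ be homogeneous harmonic polynomials, orthonormal on the unit sphere. There are $N(d,\ell)$ of them with degree $\ell\geq0$, and I put $\gamma=\ell+\frac{d-1}2$. Expand the Fourier transforms as $\hat v_i(\mathbf k)=\sum_\eta v_{i\eta}(|\mathbf k|)Y_\eta(\mathbf k)$, where the $v_{i\eta}$ are even entire functions, and set
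\begin{equation}
f_\eta(\omega)=\frac{v_{1\eta}(\omega)+i\omega v_{2\eta}(\omega)}{\sqrt2}=\sum_{j\geq0}f_{\eta j}\,\omega^j .
\end{equation}
By the Paley--Wiener theorem, $f_\eta$ ranges over the space $\mathcal P$ of Fourier transforms of $C_c^\infty(-1,1)$. The mode expansion of the field gives
\begin{equation}\label{eq:weight}
(\sigma_0-\zeta\Omega)(v,v)=\sum_\eta\int_{\mathbb R}|f_\eta|^2\,W\dd\omega,\qquad W(\omega)=|\omega|^{2\gamma-1}(1-\zeta\sgn\omega).
\end{equation}
The matrix elements of $(1-\zeta\Omega)^{-1}$ between the functionals $f\mapsto f(\omega)$ therefore form the reproducing kernel of $\mathcal P$ with weight $W$. This is a confluent hypergeometric kernel, of the kind known in random matrix theory \cite{BO,Gorbunov}. I derive it in Appendix \ref{app:kernel}. The result is
\begin{equation}\label{eq:K}
K_\gamma(\omega,\omega')=\gamma m_\gamma\,\frac{\psi^+(\omega)\psi^-(\omega')-\psi^-(\omega)\psi^+(\omega')}{i(\omega-\omega')},
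\end{equation}
where
\begin{align}
\psi^\pm(\omega)&=e^{-i\omega}\,{}_1F_1\big(\gamma\pm\tfrac12-iy;2\gamma;2i\omega\big)=\sum_j\psi^\pm_j\omega^j,\\
m_\gamma(y)&=\frac{2^{2\gamma-1}c(y)}{(2\gamma-1)!\,(2\gamma)!}\prod_{k=0}^{2\gamma-1}\big(y+i(\gamma-\tfrac12-k)\big).\label{eq:m}
\end{align}
Here $c(y)=1$ in odd dimensions and $c(y)=\coth\pi y$ in even dimensions. The formula extends from real $y$ to $|\operatorname{Im}y|<\frac12$ by analyticity. As $y\to i/2$ along the imaginary axis, $(1-\zeta\Omega)^{-1}$ tends to the projection onto the kernel of $\Omega$. Since $m_\gamma(i/2)=0$, that kernel is trivial.

With $a_\pm=\gamma-\frac12\pm iy$, the contiguous relations of ${}_1F_1$ read
\begin{equation}\label{eq:dirac}
\omega\partial_\omega\psi^\pm=\pm i\omega\psi^\pm+a_\pm(\psi^\mp-\psi^\pm).
\end{equation}
Inserting these into Equation \ref{eq:K} gives
\begin{equation}\label{eq:scaleK}
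(2\gamma+\omega\partial_\omega+\omega'\partial_{\omega'})K_\gamma=\gamma m_\gamma\left[\psi^+(\omega)\psi^-(\omega')+\psi^-(\omega)\psi^+(\omega')\right].
\end{equation}
The Taylor coefficients of $K_\gamma$ are therefore
\begin{equation}\label{eq:M}
M_{jj'}(y)=\frac{\gamma m_\gamma}{2\gamma+j+j'}\left(\psi^+_j\psi^-_{j'}+\psi^-_j\psi^+_{j'}\right).
\end{equation}

\subsection{Rescaling the Determinant}\label{sec:rescale}
Give the index $p=(\eta,j)$ the dimension $\Delta_p=\gamma+j$. For an analytic family, Equation \ref{eq:analytic} implies
\begin{equation}\label{eq:A}
\delta\sigma(v,v)=\sum_{p,q}\sA_{pq}\,t^{\Delta_p+\Delta_q}\,\overline{f_p}f_q
\end{equation}
for a constant matrix $\sA$. Put $\lambda=yt$ and define
\begin{equation}
\sM_{pq}(\lambda,t)=\delta_{\eta\eta'}\,t^{2\gamma+j+j'}M_{jj'}(y)/c(y),\qquad p=(\eta,j),\quad q=(\eta',j').
\end{equation}
By Equation \ref{eq:M}, each entry is a homogeneous polynomial in $(\lambda,t)$. It is even in $t$, because reversing the signs of $y$ and $\omega$ exchanges $\psi^+$ with $\psi^-$. At $t=0$,
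\begin{equation}\label{eq:M0}
\sM_{jj'}(\lambda,0)=\frac{(2\lambda)^{2\gamma+j+j'}}{2(2\gamma+j+j')\,e_je_{j'}},\qquad e_j=j!\,\Gamma(2\gamma+j).
\end{equation}
In Appendix \ref{app:bounds}, I show that there is a $\tau>0$ such that
\begin{equation}
G(\lambda,t,c)=\det\left[1+c\,\sM(\lambda,t)\sA\right]
\end{equation}
is holomorphic for $|t|<\tau$ and \emph{all} complex $\lambda$ and $c$. By cyclicity of the determinant,
\begin{equation}\label{eq:DG}
D(y,t)=G(yt,t,c(y)).
\end{equation}
Multiplying $\delta\sigma$ by a constant multiplies $c$ by that constant, so $G$ is determined by the forms $\sigma$, $\sigma_0$ and $\Omega$. In even dimensions $\sM(0,t)=0$, which cancels the pole of $c(y)$ at $y=0$. In every dimension, then, $D$ extends holomorphically to $|\operatorname{Im}y|<1$, $|t|<\tau$, and $D(y,0)=1$.

I call the entire function
\begin{equation}
F(\lambda)=G(\lambda,0,1),\qquad F(0)=1,
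\end{equation}
the \emph{scaling function}. Let $\Lambda\in(0,\infty]$ be the least modulus of its zeros. If $\Lambda<\infty$, list the zeros of that modulus as $\lambda_1,\lambda_2,\dots$, with multiplicity. For large positive $y$, the function $\lambda\mapsto G(\lambda,\lambda/y,1)$ has corresponding zeros $\lambda_j(y)\to\lambda_j$. I call these zeros \emph{tame} if
\begin{equation}\label{eq:tame}
\lambda_j(y)=\lambda_j\left(1+b_jy^{-2/3}+O(y^{-4/3})\right)
\end{equation}
for some constants $b_j$. Since $G$ is even in $t$, a simple zero is tame with $b_j=0$.

\subsection{Finding the Growth of the Coefficients}
Write $\ln D(y,t)=\sum_NQ_N(y)t^N$ and $S_\alpha^{[N]}=\cL_\alpha[Q_N]$. Also define
\begin{equation}
E_\alpha=\frac{\sin\pi\alpha}{\pi(1-\alpha)},\qquad E_1=1 .
\end{equation}

\begin{result}\label{res:growth}
Consider any analytic family. If $\alpha\in\{2,3,\dots,\infty\}$, Equation \ref{eq:series} converges to $\Delta S_\alpha$ for small $t$. For the remaining $\alpha>0$, the following hold.

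(a) For each $0<L<\Lambda$ there are $C$ and $t_0>0$ such that, for all $n\geq1$ and $0<t<t_0$,
\begin{equation}\label{eq:remainder}
\Big|\Delta S_\alpha-\sum_{N<n}S_\alpha^{[N]}t^N\Big|\leq C\,n!\left(\frac{t}{2\pi\alpha L}\right)^n .
\end{equation}

(b) For all $\alpha$ outside a set of logarithmic capacity zero, and so for almost every $\alpha$,
\begin{equation}\label{eq:rate}
\limsup_{N\to\infty}\left|\frac{S_\alpha^{[N]}}{N!}\right|^{1/N}=\frac1{2\pi\alpha\Lambda}.
\end{equation}

(c) If $\Lambda<\infty$ and the $\lambda_j$ are tame, Equation \ref{eq:rate} holds for every remaining $\alpha$, and
\begin{equation}\label{eq:large}
S_\alpha^{[N]}=-E_\alpha\frac{(N-1)!}{(2\pi\alpha)^N}\sum_j\lambda_j^{-N}\,e^{-b_j(2\pi\alpha)^{2/3}N^{1/3}+o(1)} .
\end{equation}
\end{result}

The first claim follows from Section \ref{sec:rescale}. For $\alpha\in\{2,3,\dots,\infty\}$, the functional $\cL_\alpha$ only samples the segment from $0$ to $i/2$. On this segment, or on any compact subset of $|\operatorname{Im}y|<1$, the series for $\ln D$ converges uniformly for small $t$, and $|Q_N|\leq C^N$. For the same reason, the finite sum in Equation \ref{eq:L} and any bounded part of the integral are negligible in (a), (b) and (c).

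For (a), choose $L<L_1<L_2<\Lambda$. If $Y$ is large, then $\ln G(\lambda,\lambda/y,c)$ is holomorphic and uniformly bounded for $|\lambda|\leq L_2$, $y\geq Y$ and $c$ near $1$. Cauchy's estimate gives $|Q_N(y)|\leq C(y/L_2)^N$. We claim that for $y\geq Y$,
\begin{equation}
\Big|\ln D-\sum_{N<n}Q_Nt^N\Big|\leq C\,e^{2\pi\epsilon y}\,(yt/L_1)^n .
\end{equation}
If $yt\leq L_1$, this follows by summing the tail of the series. If $yt>L_1$, it holds separately for the partial sum and, by Equation \ref{eq:crude}, for $\ln D$. Choose $\epsilon$ with $(\alpha-\epsilon)L_1\geq\alpha L$ and integrate against $|w_\alpha|\leq Ce^{-2\pi\alpha y}$. This proves (a), and with it the upper bound in Equation \ref{eq:rate}. From now on we may assume $\Lambda<\infty$.

Next we isolate the dominant part of the integral. Write $\ln G(\lambda,t,1)=\sum g_{jk}\lambda^jt^k$ and $\tilde Q_N(y)=\sum_kg_{N-k,k}\,y^{N-k}$. Put $\kappa=2\pi\alpha$. For $y\geq Y$, Cauchy's estimate in $c$ and Equation \ref{eq:L} give
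\begin{equation}
|Q_N-\tilde Q_N|\leq Ce^{-2\pi y}(y/L_2)^N,\qquad w_\alpha=E_\alpha\kappa\,e^{-\kappa y}+O(e^{-2\kappa y}).
\end{equation}
Both corrections carry an extra decaying exponential. Taking $L_2$ close to $\Lambda$, we find for some $\Lambda'>\Lambda$ that
\begin{equation}\label{eq:reduced}
S_\alpha^{[N]}=E_\alpha\,\kappa\int_0^\infty e^{-\kappa y}\tilde Q_N(y)\dd y+O\big(N!\,(\kappa\Lambda')^{-N}\big).
\end{equation}

For (b), the main term equals $E_\alpha N!\,\kappa^{-N}P_N(\kappa)$, where
\begin{equation}
P_N(\kappa)=\sum_{k=0}^Ng_{N-k,k}\frac{(N-k)!}{N!}\kappa^k .
\end{equation}
For each $L<\Lambda$ there is a $\delta>0$ with $|g_{jk}|\leq CL^{-j}\delta^{-k}$. Since $(N-k)!/N!\leq1/k!$, we have $|P_N(\kappa)|\leq CL^{-N}e^{L|\kappa|/\delta}$ for all complex $\kappa$. The subharmonic functions $N^{-1}\ln|P_N|$ are thus locally uniformly bounded above, and their upper limit $h$ satisfies $h\leq-\ln\Lambda$. Equality holds at $\kappa=0$, because the $P_N(0)$ are the Taylor coefficients of $\ln F$.

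The Brelot--Cartan theorem \cite[Section 3.4]{Ransford} says that the upper semicontinuous regularization of such an upper limit is subharmonic, and agrees with it outside a set of capacity zero. Here the regularization attains its maximum at $0$, so it is the constant $-\ln\Lambda$. This proves (b).

For (c), decrease $\Lambda'$ so that the $\lambda_j$ are the only zeros of $F$ with $|\lambda|\leq\Lambda'$. Dividing $G(\lambda,\lambda/y,1)$ by $\prod_j(1-\lambda/\lambda_j(y))$ leaves a function whose logarithm is uniformly bounded on this disc for large $y$. Hence
\begin{equation}\label{eq:darboux}
\tilde Q_N(y)=-\frac{y^N}N\sum_j\lambda_j(y)^{-N}+O\big((y/\Lambda')^N\big).
\end{equation}
In Appendix \ref{app:laplace}, I insert this into Equation \ref{eq:reduced} to obtain Equation \ref{eq:large}, and show that the terms of the sum cannot cancel for all large $N$.

Note that truncating at $n\approx2\pi\alpha L/t$ in Equation \ref{eq:remainder} leaves an error $O(t^{-1/2}e^{-2\pi\alpha L/t})$. Even when it diverges, the series is exponentially accurate at small $t$.

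\section{Large Orders in the Mutual Information of Distant Balls}\label{sec:MI}
Let $I_{d,\alpha}^{[N]}$ be the coefficient of $t^N=(r/R)^N$ in the Rényi mutual information of two identical balls. Its growth is governed by Toeplitz determinants of modified Bessel functions,
\begin{equation}
Z_n(x)=\det\left[\mathrm I_{j-k}(x)\right]_{j,k=1}^n,\qquad Z_0=1 .
\end{equation}

\begin{result}\label{res:MI}
Let $d\geq2$. The functions $Z_{d-2+2\ell}$, $\ell\geq0$, together have a finite nonempty set of zeros of least modulus $X_d$. List these as $x_j$, counting a zero of $Z_{d-2+2\ell}$ a total of $N(d,\ell)$ times. For $\alpha\notin\{2,3,\dots,\infty\}$,
\begin{equation}
I_{d,\alpha}^{[N]}=E_\alpha\,(N-1)!\left(\frac2{\pi\alpha}\right)^N\Big[\sum_jx_j^{-N}+o(X_d^{-N})\Big].
\end{equation}
The series has positive radius of convergence if and only if $\alpha\in\{2,3,\dots,\infty\}$.
\end{result}

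We first separate the partial waves. A Möbius transformation takes the balls to $|\mathbf x|<\varrho$ and $|\mathbf x|>1/\varrho$, where $t=\varrho/(1+\varrho^2)$. By conformal invariance it preserves $\sigma$, $\sigma_0$ and $\Omega$. The inversion $U$ exchanges the two regions, so we may label both by test functions on the inner ball. In each partial wave, the correlation between the regions is $2\langle f,Uf'\rangle$, with the inner product of the one-particle space $L^2(\mathbb R_+,\omega^{2\gamma-1}\mathrm d\omega)$.

For $\operatorname{Re}a>0$, the one-particle state $e^{-a\omega}$ has wavefunction $Y_\eta(\mathbf x)(a^2+|\mathbf x|^2)^{-\gamma}$, up to a factor independent of $a$. Inversion acts on wavefunctions by $\varphi(\mathbf x)\mapsto|\mathbf x|^{1-d}\varphi(\mathbf x/|\mathbf x|^2)$. Therefore
\begin{equation}
Ue^{-a\omega}=a^{-2\gamma}e^{-\omega/a},\qquad\langle e^{-a\omega},Ue^{-a'\omega}\rangle=\frac{\Gamma(2\gamma)}{(1+\bar aa')^{2\gamma}} .
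\end{equation}
Test functions are superpositions of the limiting exponentials with $a\in i(-\varrho,\varrho)$. The binomial series then gives $2\langle f,Uf'\rangle=\sum_j2(-1)^je_j\overline{f_j}f'_j$, with $e_j$ as in Equation \ref{eq:M0}. After scaling to unit radius, this is Equation \ref{eq:A} with parameter $\varrho$, and it obeys the bound of Appendix \ref{app:bounds}. Thus $G$ is the locally uniformly convergent product
\begin{equation}
G=\prod_\ell G_\gamma^{N(d,\ell)},\qquad G_\gamma=\det\left[1-c^2\big(\sM(\lambda\varrho/t,\varrho)\,\mathsf a\big)^2\right],\qquad\mathsf a_{jj'}=2(-1)^je_j\delta_{jj'} .
\end{equation}
Each factor is even in $t$, since $\varrho$ is odd in $t$.

Now set $t=0$, $n=2\gamma-1$ and $x=4\lambda$. By Equation \ref{eq:M0}, the powers of $\sM\mathsf a$ have the same traces as the powers of the operator $B$ on $L^2(0,1)$ with kernel
\begin{equation}
B(u,u')=\sum_j\frac{(-1)^j(2\lambda)^{2\gamma+2j}}{e_j}(uu')^{\gamma-\frac12+j}=\frac x2J_n\big(x\sqrt{uu'}\big).
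\end{equation}
Up to a change of scale, $B^2$ is the Bessel kernel of random matrix theory on $(0,x^2)$. I use two known facts about its determinant. The first, due to Forrester and Hughes \cite{FH}, is
\begin{equation}
G_\gamma(\lambda,0,1)=\det(1-B^2)=e^{-x^2/4}Z_n(x).
\end{equation}
The second, due to Tracy and Widom \cite{TW}, is that $h(z)=-z\partial_z\ln\det(1-B^2)$, with $z=x^2$, satisfies
\begin{equation}\label{eq:PIII}
(zh'')^2+h'(h-zh')(4h'-1)-n^2h'^2=0 .
\end{equation}

For $n\geq1$ we have $\det(1-B^2)=1+O(x^4)$, so $Z_n$ is not constant. It has order at most $\frac12$ as an entire function of $z$, so it has zeros. Hence $\Lambda<\infty$. At a zero $z_0$ of multiplicity $m$, we have $h\sim-mz_0/(z-z_0)$. The sixth order pole in Equation \ref{eq:PIII} then has coefficient $4z_0^4(m^2-m^3)$, so $m=1$. Every factor $G_\gamma$ thus has simple zeros at $t=0$, and the zeros of the product are tame with $b_j=0$. Result \ref{res:MI} now follows from Result \ref{res:growth}.

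In three dimensions the constant is explicit. The smallest zeros of $Z_1=\mathrm I_0$ are $\pm ij_{0,1}$, where $j_{0,1}=2.4048\ldots$ is the first zero of $J_0$. For $n\geq3$ and $|x|\leq3$, the series for $J_n$ bounds the Hilbert--Schmidt norm of $B$ by
\begin{equation}
\frac{(3/2)^{n+1}}{(n+1)!}\,e^{9/(4n+4)}<1,
\end{equation}
so $Z_n(x)\neq0$ there. Therefore, as $N\to\infty$ through even values,
\begin{equation}
I_{3,\alpha}^{[N]}\sim(-1)^{N/2}\,2E_\alpha\,(N-1)!\left(\frac{2}{\pi\alpha j_{0,1}}\right)^N .
\end{equation}

As a check, the lowest order term is $-\ln D=4\Gamma(2\gamma)^2m_\gamma^2t^{4\gamma}$ with $\gamma=\frac{d-1}2$. Using $m_{1/2}=y\coth\pi y$ and $m_1=y^2+\frac14$ gives $I_{2,1}^{[2]}=\frac13$, $I_{2,2}^{[2]}=\frac2{\pi^2}$ and $I_{3,1}^{[4]}=\frac4{15}$. These agree with \cite{Buchanan}.

\section{Thermal Entropy at Arbitrary Temperature}\label{sec:thermal}
Consider a thermal field in $d\geq3$ dimensions, where its correlators are infrared finite. In this section I use units with $T=1$, so that the ball has radius $t=rT$. The thermal state adds the measure
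\begin{equation}
\mathrm d\mu=\frac{2|\omega|^{2\gamma-1}}{e^{|\omega|}-1}\dd\omega
\end{equation}
to $W\mathrm d\omega$ in Equation \ref{eq:weight}. Result \ref{res:exact} gives, at every temperature,
\begin{equation}\label{eq:thermal}
\Delta S_{d,\alpha}(r,T)=\sum_{\ell\geq0}N(d,\ell)\,\cL_\alpha[\ln D_\gamma],\qquad D_\gamma(y,t)=\det(1+K).
\end{equation}
Here $K$ is the operator on $L^2(\mu)$ with kernel $t^{2\gamma}K_\gamma(t\omega,t\omega')$. The sum can be taken outside $\cL_\alpha$ because $\ln D_\gamma\geq0$ for real $y$. For imaginary $y$, $|\ln D_\gamma|$ is at most a constant times the trace norm of the corresponding block of $A$.

\subsection{Deriving a Toda Equation}
In every dimension, the determinants satisfy
\begin{equation}\label{eq:toda}
t^2\partial_t^2\ln D_\gamma(y)=\left(y^2+(\gamma-\tfrac12)^2\right)\left[1-\frac{D_\gamma(y+i)D_\gamma(y-i)}{D_\gamma(y)^2}\right],
\end{equation}
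where $D_\gamma(y\pm i)$ is defined by Equation \ref{eq:K}. The derivation uses the method of integrable operators \cite{IIKS}. Toda equations for related kernels appear in \cite{CR,DS}.

Take $y>0$, so that $K\geq0$ and $\cR=(1+K)^{-1}$ exists. Let $\theta=t\partial_t$ and $g=\gamma m_\gamma t^{2\gamma}$. From here on, $\psi^\pm$ stands for $\psi^\pm(t\omega)$. Equations \ref{eq:K} and \ref{eq:scaleK} become
\begin{equation}\label{eq:ranktwo}
[it\omega,K]=g(\psi^+\otimes\psi^--\psi^-\otimes\psi^+),\qquad\theta K=g(\psi^+\otimes\psi^-+\psi^-\otimes\psi^+).
\end{equation}
Define $\Psi^\pm=\cR\psi^\pm$ and the symmetric matrix $u_{ab}=g\int\psi^a\Psi^b\dd\mu$. Combine Equations \ref{eq:dirac} and \ref{eq:ranktwo} with $\theta\cR=-\cR(\theta K)\cR$ and $[it\omega,\cR]=-\cR[it\omega,K]\cR$. This gives
\begin{equation}\label{eq:dressed}
\theta\Psi^\pm=(\pm it\omega-a_\pm)\Psi^\pm+(a_\pm-2u_{\pm\pm})\Psi^\mp .
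\end{equation}
We have $\theta\ln D_\gamma=\Tr(\cR\,\theta K)=2u_{+-}$. Differentiating $u_{+-}=g\int\psi^-\Psi^+\dd\mu$ and using $a_++a_-=2\gamma-1$ gives
\begin{equation}
\theta u_{+-}=u_{+-}+a_-u_{++}+a_+u_{--}-2u_{++}u_{--}.
\end{equation}
Since $t^2\partial_t^2=\theta(\theta-1)$, it follows that
\begin{equation}\label{eq:pretoda}
t^2\partial_t^2\ln D_\gamma=a_+a_--(a_+-2u_{++})(a_--2u_{--}).
\end{equation}

It remains to shift $y$. By the three-term recurrence of ${}_1F_1$ and Equation \ref{eq:m}, $y\to y+i$ acts as
\begin{equation}
\psi^-\to\psi^+,\qquad\psi^+\to\frac{a_+\psi^-+(1-2iy+2it\omega)\psi^+}{a_-+1},\qquad m_\gamma\to-\frac{a_-+1}{a_+}m_\gamma .
\end{equation}
Substitute this into Equation \ref{eq:K}, and take the complex conjugate for the opposite shift. We find $K(y\pm i)=K(y)-(2g/a_\pm)\,\psi^\pm\otimes\psi^\pm$. These changes have rank one, so
\begin{equation}\label{eq:shift}
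\frac{D_\gamma(y\pm i)}{D_\gamma(y)}=1-\frac{2u_{\pm\pm}}{a_\pm}.
\end{equation}
Together with Equation \ref{eq:pretoda}, this proves Equation \ref{eq:toda}. The derivation is unchanged if $c(y)$ is replaced by $1$.

\subsection{Solving the Problem in Odd Dimensions}
In odd dimensions $\gamma$ is an integer. Put $s=2\pi rT$ and define the moments
\begin{equation}
\xi_k^\pm(s,y)=\frac1{k!}\int_{-1}^1x^k\left[\frac{\sinh\frac s2(1+x)}{\sinh\frac s2(1-x)}\right]^{\pm\frac12-iy}\dd x ,
\end{equation}
where the bracket is $(1+x)/(1-x)$ at $s=0$. Let $H_0=1$ and
\begin{equation}\label{eq:H}
H_n(s,y)=\det\left[\sum_{k=0}^{\min(j,j')}\left(\xi^+_{j+j'+1-k}\,\xi^-_k-\xi^-_{j+j'+1-k}\,\xi^+_k\right)\right]_{j,j'=0}^{n-1}.
\end{equation}

\begin{result}\label{res:odd}
For odd $d\geq3$, every $\alpha\in(0,\infty]$ and every temperature,
\begin{equation}\label{eq:odd}
\Delta S_{d,\alpha}(r,T)=\sum_{\ell\geq0}N(d,\ell)\,\cL_\alpha\left[\Big(y^2+\frac54-\gamma\Big)\ln\frac{\sinh s}{s}+\ln\frac{H_{\gamma-1}(s,y)}{H_{\gamma-1}(0,y)}\right],
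\end{equation}
where $\gamma=\ell+\frac{d-1}2$.
\end{result}

We must show that the bracket equals $\ln D_\gamma$. By analyticity it is enough to take $y>0$. We begin with $\gamma=1$, which is a chiral current, and use the usual conformal map between its thermal state and its vacuum \cite{CC}. For $|u|<t$, let
\begin{equation}
\chi_0=\frac{t+u}{t-u},\qquad\chi=\frac{\sinh\pi(t+u)}{\sinh\pi(t-u)},\qquad q=\frac s{\sinh s},\qquad C_\pm=\frac{\cosh\pi y}{2\pi t\,a_\mp}.
\end{equation}
Euler's integral for ${}_1F_1$ is the first of the following formulae, and we claim the second:
\begin{equation}\label{eq:Psi}
\psi^\pm=C_\pm\int_{-t}^t\chi_0^{\pm a_\mp}e^{i\omega u}\dd u,\qquad\Psi^\pm=C_\pm\,q^{a_\mp}\int_{-t}^t\chi^{\pm a_\mp}e^{i\omega u}\dd u .
\end{equation}

Call the right side of the second formula $\Psi$. For $f_k(\omega)=\int h_k(u)e^{i\omega u}\dd u$, Fourier transformation gives
\begin{equation}
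\begin{split}
\int\overline{f_1}f_2\,(W\mathrm d\omega+\mathrm d\mu)&=-\sum_\pm(1\mp\zeta)\iint\frac{\pi^2\,\overline{h_1(u)}h_2(u')\dd u\dd u'}{\sinh^2\pi(u-u'\mp i0)}\\
&=-\sum_\pm(1\mp\zeta)\iint\frac{\overline{h_1}\,h_2\dd\chi\dd\chi'}{(\chi-\chi'\mp i0)^2}.
\end{split}
\end{equation}
The second line holds because $\chi$ is an increasing Möbius function of $e^{2\pi u}$. The vacuum form, without $\mathrm d\mu$, is the same expression with $\chi_0$ in place of $\chi$. By Equation \ref{eq:null}, $\psi^\pm$ is orthogonal to all test functions in the vacuum form. So $\Psi$ is orthogonal to them in the thermal form. Subtracting these two statements gives
\begin{equation}\label{eq:weak}
\int(\Psi-\psi^\pm)f\,W\dd\omega=-\int\Psi f\dd\mu
\end{equation}
for all test functions $f$.

The factor $q^{a_\mp}$ matches the divergent endpoint terms of the two integrands in Equation \ref{eq:Psi}. Their difference vanishes like a square root at both ends, so $\Psi-\psi^\pm=O(|\omega|^{-3/2})$. This function therefore belongs to the completed space of Appendix \ref{app:kernel}. By continuity we may take $f=K(\omega,\cdot)$ in Equation \ref{eq:weak}, which gives $\Psi-\psi^\pm=-K\Psi$. This proves the claim.

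Now differentiate the formula for $\Psi^+$ at fixed $t-u$, using $\coth\pi(t+u)=\coth s+(\chi\sinh s)^{-1}$. The result is
\begin{equation}
\theta\Psi^+=(it\omega-a_+)\Psi^++a_+\,q^{1-2iy}\,\Psi^- .
\end{equation}
Comparing with Equations \ref{eq:dressed} and \ref{eq:shift}, and conjugating, we get $D_1(y\pm i)/D_1(y)=q^{1\mp2iy}$. The Toda equation becomes $t^2\partial_t^2\ln D_1=(y^2+\frac14)(1-q^2)$. Since $\ln D_1=O(t^2)$, its solution is
\begin{equation}\label{eq:D1}
D_1=\left(\frac{\sinh s}s\right)^{y^2+\frac14}.
\end{equation}

For $\gamma=1+n$, multiply the test functions by $\omega^n$. This preserves both the vacuum and the thermal form. It identifies the partial wave with the subspace of the $\gamma=1$ wave on which the first $n$ Taylor coefficients vanish. Jacobi's identity for complementary minors then gives
\begin{equation}\label{eq:jacobi}
D_{1+n}=D_1\,\frac{\det[K^T_{jj'}]_{j,j'<n}}{\det[K_{jj'}]_{j,j'<n}}.
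\end{equation}
The entries are the Taylor coefficients of the $\gamma=1$ reproducing kernels, $K$ for the vacuum and $K^T=K-K\cR K=1-\cR$ for the thermal form. By Equation \ref{eq:ranktwo},
\begin{equation}
K^T(\omega,\omega')=g\,\frac{\Psi^+(\omega)\Psi^-(\omega')-\Psi^-(\omega)\Psi^+(\omega')}{it(\omega-\omega')}.
\end{equation}
Equation \ref{eq:Psi} says that $\Psi^\pm=tC_\pm q^{a_\mp}\sum_k\xi_k^\pm(it\omega)^k$. Dividing out $it(\omega-\omega')$ produces the entries in Equation \ref{eq:H}. Since $a_++a_-=1$, the ratio in Equation \ref{eq:jacobi} is $q^nH_n(s,y)/H_n(0,y)$. This proves Result \ref{res:odd}.

As a check, take $d=3$. The leading term of $\ln D_2=\Tr K+\dots$ is $(y^2+\frac14)(y^2+\frac94)s^4/1080$. The functional $\cL_1$ sends $1,y^2,y^4$ to $\frac12,\frac1{24},\frac7{480}$. With Equation \ref{eq:D1}, we get
\begin{equation}
\Delta S_{3,1}=\frac16\ln\frac{\sinh s}s+\frac{s^4}{900}+O(s^6)=\frac{\pi^2}9(rT)^2+\frac{2\pi^4}{675}(rT)^4+O\big((rT)^6\big),
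\end{equation}
which agrees with \cite{Buchanan}.

\subsection{Showing that the Low Temperature Series Diverges}
\begin{result}\label{res:thermaldiv}
For every $d\geq3$, the low temperature series has positive radius of convergence if and only if $\alpha\in\{2,3,\dots,\infty\}$. For all other $\alpha>0$, Equations \ref{eq:rate} and \ref{eq:large} hold with $\Lambda<\infty$.
\end{result}

Here again $G=\prod_\ell G_\gamma^{N(d,\ell)}$. Let $F_\gamma(\lambda)=G_\gamma(\lambda,0,1)$. In Appendix \ref{app:bounds}, I show that each $F_\gamma$ is an entire function of order at most two. If it had no zeros, Hadamard's theorem would make $\ln F_\gamma$ a polynomial of degree at most two. But Equation \ref{eq:M0} gives
\begin{equation}
\ln F_\gamma=\frac{\mu(\mathbb R)}{4\gamma\,\Gamma(2\gamma)^2}(2\lambda)^{2\gamma}+O(\lambda^{2\gamma+1}).
\end{equation}
So every $F_\gamma$ with $\gamma>1$ has zeros, and $\Lambda<\infty$. The only partial wave which escapes this argument is the one in Equation \ref{eq:D1}.

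I do not know that these zeros are simple. However, Appendix \ref{app:zeros} shows that the Toda equation forces every zero to be tame, whatever its multiplicity. Result \ref{res:thermaldiv} then follows from Result \ref{res:growth}.

\section{Conclusion}\label{sec:conclusion}
I have given an exact expression for the Rényi entropy of a smooth Gaussian perturbation of the vacuum on a ball, and used it to study the series of \cite{Buchanan} at all orders. The coefficient of $t^N$ in $\ln D$ grows at most like $y^N$. For $\alpha=2,3,\dots,\infty$ only bounded $y$ contributes, and the series converges. For any other $\alpha$, the integral over large $y$ can produce a factor of $N!$. For distant balls and for a thermal field, I showed that this factor survives the sum over all partial waves. In odd dimensions, Equation \ref{eq:odd} gives the thermal entropy without any expansion in temperature.

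Several questions remain. I have not shown that the divergent series are Borel summable, which would require control of the zeros of $G$ at large $\lambda$. Result \ref{res:growth} does not decide convergence for a general perturbation whose scaling function has no zeros. For the thermal field, I have not evaluated $\Lambda$, and in even dimensions the entropy is only reduced to the Fredholm determinants in Equation \ref{eq:thermal}. Lastly, Result \ref{res:exact} concerns truncations of the continuum state. A lattice Hamiltonian also changes the state, so its limit would need a separate argument.

\appendix

\section{The Rényi Entropy of One Mode}\label{app:mode}
Both sides of Equation \ref{eq:onemode} vanish at $\nu=1$, so put $\nu=\coth\pi u$ with $u>0$. The mode is a thermal oscillator with Boltzmann factor $e^{-2\pi u}$, and
\begin{equation}
S_\alpha=\frac{\ln(2\sinh\pi\alpha u)-\alpha\ln(2\sinh\pi u)}{\alpha-1},\qquad\frac{\nu^2-\zeta^2}{1-\zeta^2}=\frac{\cosh\pi(u+y)\cosh\pi(u-y)}{\sinh^2\pi u}.
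\end{equation}
Both sides of Equation \ref{eq:onemode} tend to zero as $u\to\infty$, so it suffices to compare their derivatives in $u$. With $h(y)=\tanh\pi(u+y)+\tanh\pi(u-y)$, we need
\begin{equation}\label{eq:need}
(\alpha-1)\,\cL_\alpha[h-2\coth\pi u]=\alpha(\coth\pi\alpha u-\coth\pi u).
\end{equation}

Integrate $\alpha\coth(\pi\alpha(y-\frac i2))\,h(y)$ around the strip $0<\operatorname{Im}y<\frac12$. The poles inside are at $y=\frac i2-\frac{ik}\alpha$, with residues $h(y)/\pi$. On the upper edge the integrand is odd in $\operatorname{Re}y$, so its principal value vanishes. That edge has three poles, which count with half weight. Their residues sum to $\frac2\pi(\coth\pi u-\alpha\coth\pi\alpha u)$. On the lower edge, the even part of $\alpha\coth(\pi\alpha(y-\frac i2))$ is $i(1-\alpha)w_\alpha(y)$. If $\alpha$ is an even integer, this edge also has a pole at $y=0$, which supplies the halved term. Altogether,
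\begin{equation}
(\alpha-1)\,\cL_\alpha[h]=\alpha\coth\pi\alpha u-\coth\pi u .
\end{equation}
Letting $u\to\infty$ gives $\cL_\alpha[1]=\frac12$, and Equation \ref{eq:need} follows. The cases $\alpha=1$ and $\alpha=\infty$ are limits, the second taken through integers.

\section{The Reproducing Kernel}\label{app:kernel}
Let $y$ be real, so that $W=|\omega|^{2\gamma-1}e^{-\pi y\sgn\omega}/\cosh\pi y$. The completion of $\mathcal P$ is the space of all entire functions of exponential type at most one in $L^2(W)$. Indeed, such functions lie in $L^2(\mathbb R)$ and obey $|f(\omega)|^2\leq\|f\|_{L^2}^2/\pi$ on the real line. Their $L^2$ norm is therefore controlled by the region $|\omega|>1$, and the space is complete. Each of them is the limit, in norm and pointwise, of $f((1-\epsilon)\omega)\varphi(\epsilon\omega)\in\mathcal P$, where $\varphi\in\mathcal P$ and $\varphi(0)=1$. Since $\psi^\pm=O(|\omega|^{1/2-\gamma})$ on the real line, the space contains $K_\gamma(\omega,\cdot)$.

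Put $b=2\gamma$. We use the Laplace transforms
\begin{align}
\int_0^\infty e^{-p\omega}\omega^{b-1}{}_1F_1(a;b;k\omega)\dd\omega&=\Gamma(b)\,p^{a-b}(p-k)^{-a},\label{eq:lap1}\\
\int_0^\infty e^{-p\omega}\omega^{b-1}{}_1F_1(a;b+1;k\omega)\dd\omega&=\Gamma(b)\,p^{-b}\,{}_2F_1(a,b;b+1;k/p).\label{eq:lap2}
\end{align}
Consider the distributional Fourier transform of $We^{-i\omega}{}_1F_1(a;b;2i\omega)$ at a point $x\in(-1,1)$. The half lines $\pm\omega>0$ contribute the boundary values of Equation \ref{eq:lap1} at $p=\pm i(1-x)$, $k=\pm2i$. Their weighted sum is
\begin{equation}
\frac{2\,\Gamma(b)\cos\pi(a-\gamma+iy)}{\cosh\pi y}\,(1-x)^{a-b}(1+x)^{-a}.
\end{equation}
This vanishes for $a=\gamma\pm\frac12-iy$. Therefore
\begin{equation}\label{eq:null}
\int\psi^\pm f\,W\dd\omega=0\qquad\text{for all }f\in\mathcal P .
\end{equation}

If $f\in\mathcal P$ vanishes at $\omega$, then $f(\omega')/(\omega'-\omega)$ is again in $\mathcal P$, so Equation \ref{eq:null} shows that $f$ is orthogonal to $K_\gamma(\omega,\cdot)$. Hence there is a continuous function $h$ such that
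\begin{equation}
\int K_\gamma(\omega,\omega')f(\omega')W(\omega')\dd\omega'=h(\omega)f(\omega)
\end{equation}
on $\mathcal P$, and so on its completion. Taking $f=K_\gamma(0,\cdot)$ and using the symmetry of $K_\gamma$ shows that $h$ is constant.

This constant is the value on $(-1,1)$ of the Fourier transform of $WK_\gamma(0,\cdot)$. A contiguous relation gives $K_\gamma(0,\omega)=m_\gamma e^{-i\omega}{}_1F_1(a;b+1;2i\omega)$ with $a=\gamma+\frac12-iy$. For $y\neq0$, the connection formula at infinity writes Equation \ref{eq:lap2} as
\begin{equation}
\frac{\Gamma(b)\Gamma(b+1)\Gamma(a-b)}{\Gamma(a)}(-k)^{-b}+p^{a-b}\times(\text{a power series in }p).
\end{equation}
The second term cannot contribute to a constant, since $a-b$ is not an integer. Adding the two half lines gives
\begin{equation}
h=\frac{2^{1-b}m_\gamma\cos\pi(\gamma+iy)}{\cosh\pi y}\,\frac{\Gamma(b)\Gamma(b+1)\Gamma(a-b)}{\Gamma(a)}=\frac{2^{1-b}\pi\,\Gamma(b)\Gamma(b+1)\,m_\gamma}{\cosh(\pi y)\,|\Gamma(\gamma+\frac12+iy)|^2}=1,
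\end{equation}
by the reflection formula and Equation \ref{eq:m}. The case $y=0$ follows by continuity.

\section{Estimates}\label{app:estimates}
\subsection{Bounding the Matrices}\label{app:bounds}
The Taylor coefficients of $X$, $V$ and $P$ grow at most exponentially with their degree. Up to a phase and a fixed constant, the moment $\int\mathbf x^{\mathbf n}v_i$ is $\mathbf n!$ times the coefficient of $\mathbf k^{\mathbf n}$ in $\hat v_i$. The amplitude $f_{\eta j}$ multiplies $|\mathbf k|^jY_\eta$ in $\hat v_1$ if $j$ is even, and $|\mathbf k|^{j-1}Y_\eta$ in $\hat v_2$ if $j$ is odd. The coefficients of these polynomials also grow at most exponentially with the degree. Since $\mathbf n!\leq(\ell+j)!$ for the monomials which occur, there is a $C_0$ with
\begin{equation}
|\sA_{pq}|\leq C_0^{\Delta_p+\Delta_q}\,\Gamma(\Delta_p)\Gamma(\Delta_q).
\end{equation}

Now let $|t|\leq\tau$ and $|\lambda|\leq L$, with $L$ arbitrary. We have
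\begin{equation}
\psi^\pm(t\omega)=e^{-it\omega}\sum_j\frac{(2i\omega)^j}{j!}\prod_{k=0}^{j-1}\frac{t(\gamma\pm\frac12+k)-i\lambda}{2\gamma+k}.
\end{equation}
The product has modulus at most $\prod_{k=1}^j(\tau+L/k)\leq C(2\tau)^j$, where $C$ depends only on $L/\tau$. The same estimate applies to the product in Equation \ref{eq:m}, multiplied by $t^{2\gamma}/(2\gamma)!$. Therefore
\begin{equation}
|t^j\psi_j^\pm|\leq\frac{C(5\tau)^j}{j!},\qquad\left|\frac{t^{2\gamma}m_\gamma}{c(y)}\right|\leq\frac{C(4\tau)^{2\gamma}}{(2\gamma-1)!}.
\end{equation}
The trinomial theorem and $\Gamma(\Delta_p)\Gamma(\Delta_q)\leq\pi\,\Gamma(\Delta_p+\Delta_q)$ now give
\begin{equation}
|\sM_{pq}|\leq\frac{C\,(15\tau)^{\Delta_p+\Delta_q}}{\Gamma(\Delta_p)\Gamma(\Delta_q)}.
\end{equation}

Put $d_p=(2C_0)^{\Delta_p}\Gamma(\Delta_p)$ and replace the matrices by $d_p\sM_{pq}d_q$ and $\sA_{pq}/(d_pd_q)$. This only conjugates their product by a diagonal matrix. Choose $\tau=1/(60C_0)$, which does not depend on $L$. Both matrices then have entries $O(2^{-\Delta_p-\Delta_q})$. The number of indices of a given dimension grows polynomially, so both are trace class, locally uniformly in $(\lambda,t)$. This proves that $G$ is holomorphic. The functional $f\mapsto f_p$ has squared norm $M_{jj}(0)$, so the same bounds show that Equation \ref{eq:A} converges in trace norm for small $t$. This justifies Equation \ref{eq:DG}.

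Lastly, fix one thermal partial wave and set $t=0$. By Equation \ref{eq:M0}, the rescaled $\sM_{jj'}$ has modulus at most $(C|\lambda|)^{2\gamma+j+j'}/(j!\,j'!)$. The absolute values in row $j$ of the rescaled $\sM\sA$ therefore sum to at most $2^{-j}e^{C(1+|\lambda|)}$. Hadamard's inequality gives
\begin{equation}
\ln|F_\gamma(\lambda)|\leq\sum_j\ln\left(1+2^{-j}e^{C(1+|\lambda|)}\right)=O\big((1+|\lambda|)^2\big),
\end{equation}
so $F_\gamma$ has order at most two.

\subsection{Evaluating the Large Order Integral}\label{app:laplace}
By Equations \ref{eq:reduced} and \ref{eq:darboux}, we must integrate $(\lambda_j/\lambda_j(y))^N$ over $y\geq Y$ against the probability density $\kappa^{N+1}y^Ne^{-\kappa y}/N!$. Equation \ref{eq:tame} gives
\begin{equation}
(\lambda_j/\lambda_j(y))^N=\exp\left[-Nb_jy^{-2/3}+O(Ny^{-4/3})\right].
\end{equation}
Take $Y$ so large that the exponent has modulus at most $N/10$. The density has mass $O(e^{-N/6})$ outside $\frac12\leq\kappa y/N\leq2$, so that region contributes $O(e^{-N/15})$. Inside, put $\kappa y=N+v\sqrt N$. The exponent becomes
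\begin{equation}
-b_j\kappa^{2/3}N^{1/3}+O\big(N^{-1/6}(1+|v|)\big).
\end{equation}
The density of $v$ tends to the standard Gaussian and is bounded by $Ce^{-v^2/4}$. By dominated convergence, the integral is $\exp[-b_j\kappa^{2/3}N^{1/3}+o(1)]$. All earlier errors are exponentially smaller than this, which proves Equation \ref{eq:large}.

To exclude cancellation, keep the terms with the least value of $\operatorname{Re}b_j$, since the others are negligible beside them. After removing their common modulus and collecting equal terms, the sum becomes
\begin{equation}
\sum_kn_k\,e^{i(\vartheta_kN+\beta_kN^{1/3})}+o(1).
\end{equation}
The $n_k$ are positive integers, and the pairs $(\vartheta_k\bmod2\pi,\beta_k)$ are distinct. Now $\sum_{N\leq n}e^{i(\vartheta N+\beta N^{1/3})}$ is $O(n^{1/3})$ if $\vartheta\notin2\pi\mathbb Z$, by summation by parts. It is $O(n^{2/3})$ if $\vartheta=0$ and $\beta\neq0$, by comparison with an integral. The mean square of the sum over $N\leq n$ therefore tends to $\sum_kn_k^2>0$. So the sum does not tend to zero, and Equation \ref{eq:rate} follows.

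\section{Multiple Zeros of the Thermal Determinant}\label{app:zeros}
The argument here is modelled on the pole analysis of the KdV equation \cite{AMM}. Let $f=\ln G_\gamma(\lambda,t,1)$, with primes for $\partial_\lambda$ and dots for $\partial_t$. By analytic continuation, Equation \ref{eq:toda} with $c=1$ gives
\begin{equation}\label{eq:todaG}
\lambda^2f''+2\lambda t\dot f'+t^2\ddot f=\left(\frac{\lambda^2}{t^2}+(\gamma-\tfrac12)^2\right)\left[1-e^{f(\lambda+it)+f(\lambda-it)-2f(\lambda)}\right].
\end{equation}
Let $\lambda_0$ be a zero of $F_\gamma$ with multiplicity $m$, so that $\lambda_0\neq0$. By Weierstrass preparation, $G_\gamma$ is locally a nonvanishing function times a monic polynomial of degree $m$ in $\lambda$. The coefficients of this polynomial are holomorphic in $t^2$, and its roots are Puiseux series in $t$. Let $p$ be the smaller of $\frac23$ and the least positive exponent in these series. The roots are then $\lambda_0+\beta_jt^p+o(t^p)$. If $p<\frac23$, some $\beta_j$ is nonzero.

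Put $\lambda=\lambda_0+xt^p$, with $x$ fixed and different from every $\beta_j$, and let $t\to0^+$. Then $\partial_\lambda^kf=O(t^{-kp})$ for $k\geq1$, and $t^2\ddot f=O(1)$. The square bracket in Equation \ref{eq:todaG} equals
\begin{equation}
t^2f''-t^4\left(\tfrac1{12}f''''+\tfrac12f''^2\right)+O(t^{6-6p}).
\end{equation}
The terms $\lambda^2f''$ cancel. Since $p\leq\frac23$, what remains is
\begin{equation}
2\lambda t\dot f'+\lambda^2t^2\left(\tfrac1{12}f''''+\tfrac12f''^2\right)=O(1).
\end{equation}
Inserting the factorization and multiplying by $t^p/\lambda$ gives
\begin{equation}
2p\sum_j\frac{\beta_j}{(x-\beta_j)^2}+\frac{\lambda_0}2\,t^{2-3p}\sum_{j\neq k}\frac1{(x-\beta_j)^2(x-\beta_k)^2}=o(1).
\end{equation}
If $p<\frac23$, the first sum must vanish identically. Then every $\beta_j$ is zero, which is a contradiction. So $p=\frac23$, and the left side vanishes identically in $x$. A value taken by $n$ of the $\beta_j$ produces a fourth order pole with coefficient $\lambda_0n(n-1)/2$. Hence the $\beta_j$ are distinct.

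Now put $\epsilon^3=t^2$ and $\lambda=\lambda_0+\epsilon x$. The Weierstrass polynomial divided by $\epsilon^m$ is holomorphic in $(x,\epsilon)$, and at $\epsilon=0$ it has the simple roots $\beta_j$. Its roots $x_j(\epsilon)$ are therefore holomorphic. Finally set $t=\lambda/y$ and $\epsilon=\lambda^{2/3}y^{-2/3}$, with a fixed branch of $\lambda^{2/3}$ near $\lambda_0$. By the implicit function theorem, each equation $\lambda=\lambda_0+\epsilon x_j(\epsilon)$ has one solution near $\lambda_0$, and it is holomorphic in $y^{-2/3}$. This gives Equation \ref{eq:tame}.

\end{document}
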